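\documentclass[a4paper,10pt]{scrartcl}

\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[numbers]{natbib}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Cov}{Cov}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Xf}{X^{(<\infty)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Moment bounds for Poisson representable processes and short proofs for the Ising model and the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bethuelsen and Forsstr\"om showed that three measures fail to be Poisson representable in the presence of a phase transition: the plus state of the Ising model on $\bZ^2$, the proper mixtures of the plus and minus states on $\bZ^d$, and the upper invariant measure of the contact process on $\bZ^d$.

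We give short proofs of all three results. For the plus state, we replace the mixing theorems for the Schonmann projection by spin-flip symmetry and one use of the Cauchy--Schwarz inequality. This proof works in every dimension $d\geq2$. For the contact process, we test the stationarity equation on a random subset of a box.
\end{abstract}

\section{Introduction, main results and outline of the paper}

We begin with the class of processes introduced by Forsstr\"om, Gantert and Steif~\cite{FGS}. Given a $\sigma$-finite measure $\nu$ on the non-empty subsets of a countable set $S$, sample a Poisson process of sets with intensity $\nu$, and let $X^\nu\in\{0,1\}^S$ be the indicator function of their union. A process with the law of some $X^\nu$ is called \emph{Poisson representable}, and $\cR(S)$ is the class of all such processes. If $\cS_x$ is the family of sets containing $x$, and $\cS_A^\cup\coloneqq\bigcup_{x\in A}\cS_x$, then
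\begin{equation}\label{eq:void}
  \bP\bigl(X^\nu(A)\equiv0\bigr)=e^{-\nu(\cS_A^\cup)},\qquad A\subseteq S.
\end{equation}

Stationary positively associated two-state Markov chains belong to $\cR(\bZ)$, while the Ising model on $\bZ^d$, $d\geq2$, lies outside $\cR(\bZ^d)$ at high enough temperature; see \cite[Theorems 3.1 and 6.3]{FGS}. Later work treats tree-indexed Markov chains~\cite{F} and finitary codings~\cite{Spinka}. Questions 2 and 5 in \cite[Section 8]{FGS} ask about the Ising model at other temperatures and about the contact process. Both were taken up by Bethuelsen and Forsstr\"om~\cite{BF}, whose three main theorems we reprove here.

Let $\mu_\beta^+$ and $\mu_\beta^-$ be the plus and minus states of the nearest-neighbour Ising model on $\bZ^d$ without external field, and let $\beta_c$ be the critical inverse temperature. Throughout, the spin $-1$ is recorded as $0$.

\begin{theorem}\label{thm:plus}
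If $d\geq2$, $\beta>\beta_c$ and $X\sim\mu_\beta^+$, then $X\notin\cR(\bZ^d)$.
\end{theorem}

\begin{theorem}\label{thm:mix}
If $d\geq2$, $\beta>\beta_c$, $0<\alpha<1$ and $X\sim\alpha\mu_\beta^++(1-\alpha)\mu_\beta^-$, then $X\notin\cR(\bZ^d)$.
\end{theorem}

The case $d=2$ of Theorem~\ref{thm:plus} is \cite[Theorem 1.1]{BF}. It is deduced there from two substantial results about the restriction of $\mu_\beta^+$ to a line, due to Schonmann~\cite[Lemma 1]{Schonmann} and to Bethuelsen and Conache~\cite[Theorem 3.3]{BC}. The case $d\geq3$ is left open in \cite{BF} and is, to our knowledge, new.

Our proof needs only the Gibbs property, translation invariance and spin-flip symmetry. As observed in \cite[Section 2.2]{BF}, discarding the infinite sets from a representation of $\mu_\beta^+$ leaves a representation of $\mu_\beta^-$. These two measures have equal covariances and opposite third centred moments. We show that this forces the covariances to be summable, in which case there were no infinite sets to discard.

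Theorem~\ref{thm:mix} is \cite[Theorem 1.2]{BF}, where it follows from a general result on the variance of ergodic averages. Here it follows from the remark that a representation of the mixture has only finitely many infinite sets.

The third result, \cite[Theorem 1.3]{BF}, concerns the upper invariant measure $\mu_\lambda$ of the contact process on $\bZ^d$ with infection rate $\lambda$. We write $\lambda_c$ for the critical rate.

\begin{theorem}\label{thm:cp}
For $d\geq1$, a process $X\sim\mu_\lambda$ belongs to $\cR(\bZ^d)$ precisely when $\lambda\leq\lambda_c$.
\end{theorem}

The proof in \cite{BF} establishes a directional mixing theorem for $\mu_\lambda$, which is of independent interest. Its inputs are the downward FKG property, domination of product measures, large deviations for the growth of the infection, and complete convergence. In the supercritical phase, we use only the generator and the textbook exponential bound on the probability that a set is empty.

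\subsection*{Outline of the paper}

Section~\ref{sec:plus} contains a general result on processes with a flip symmetry, Theorem~\ref{thm:flip}, and the deduction of Theorem~\ref{thm:plus} from it. Theorem~\ref{thm:mix} is proved in Section~\ref{sec:mix}. Section~\ref{sec:cp}, which can be read on its own, treats the contact process. No result of \cite{BF} is assumed.

We write $o$ for the origin and $\Lambda_n\coloneqq[-n,n]^d\cap\bZ^d$. The letter $B$ always denotes the variable of an intensity measure, so that, for instance, $\nu(x,y\in B)=\nu(\cS_x\cap\cS_y)$.

\section{Proof of Theorem~\ref{thm:plus}}\label{sec:plus}

\subsection{Moment bounds for Poisson representable processes}

For $X=X^\nu$, let $\Xf\leq X$ be the indicator function of the union of the finite sets in the Poisson process. It is Poisson representable, and its intensity is the restriction of $\nu$ to finite sets.

\begin{theorem}\label{thm:flip}
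Let $X=X^\nu\in\cR(\bZ^d)$ be translation invariant, with $p\coloneqq\bP(X(o)=0)>0$. If $\Xf$ has the same law as $1-X$, then $\sum_y\Cov(X(o),X(y))<\infty$ and $p=1/2$.
\end{theorem}

The proof rests on the next lemma, which is an exercise in inclusion--exclusion. The identity behind part~\ref{it:two} is \cite[Proposition 2.8]{FGS}.

\begin{lemma}\label{lem:moments}
Let $Z=X^\rho$ satisfy $\bP(Z(x)=0)=q>0$ for all $x$. Put $C(x,y)\coloneqq\Cov(Z(x),Z(y))$ and $\bar Z(x)\coloneqq Z(x)-\bE Z(x)$. For any sites $x,y,z$, distinct or not, the following hold.
\begin{enumerate}[label=(\alph*)]
  \item\label{it:two} $q^2\rho(x,y\in B)\leq C(x,y)\leq\rho(x,y\in B)$.
  \item\label{it:three} If $\bE[\bar Z(x)\bar Z(y)\bar Z(z)]\leq0$, then
  \[
    q^4\rho(x,y,z\in B)\leq C(x,y)C(x,z)+C(x,y)C(y,z)+C(x,z)C(y,z).
  \]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
By assumption, $X$ and $\Xf$ have the same covariance function $C$ and opposite third centred moments. Their densities of zeros are $p$ and $1-p$, and $1-p\geq p$ because $\Xf\leq X$.

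Let $\pi$ be the restriction of $\nu$ to the finite sets containing $o$. Its total mass $m$ is at most $\nu(\cS_o)=-\log p<\infty$. Lemma~\ref{lem:moments}\ref{it:two} for $\Xf$ gives
\begin{equation}\label{eq:first}
  0\leq C(o,y)\leq\pi(y\in B).
\end{equation}
For each triple $(o,y,z)$, at least one of $X$ and $\Xf$ satisfies the hypothesis of Lemma~\ref{lem:moments}\ref{it:three}. Both intensities dominate $\pi$, so in either case
\begin{equation}\label{eq:second}
  p^4\,\pi(y,z\in B)\leq C(o,y)C(o,z)+C(o,y)C(y,z)+C(o,z)C(y,z).
\end{equation}

Set $\chi_n\coloneqq\sup_{|A|\leq n}\sum_{y\in A}C(o,y)\leq n$, and let $|A|\leq n$. By translation invariance, $\sum_{y\in A}C(x,y)\leq\chi_n$ for every $x$. Summing \eqref{eq:second} over $y,z\in A$ therefore yields
\[
  \int|B\cap A|^2\,d\pi\leq3p^{-4}\chi_n^2 .
\]
Since $\pi$ is a finite measure carried by finite sets, there is a $k$, independent of $n$ and $A$, with $\pi(|B|>k)\leq p^4/12$. We sum \eqref{eq:first} over $A$, split according to whether $|B|\leq k$, and apply the Cauchy--Schwarz inequality:
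\[
  \sum_{y\in A}C(o,y)\leq\int|B\cap A|\,d\pi
  \leq km+\Bigl(\pi(|B|>k)\int|B\cap A|^2\,d\pi\Bigr)^{1/2}
  \leq km+\frac{\chi_n}{2}.
\]
Taking the supremum over $A$ shows that $\chi_n\leq2km$ for all $n$. Hence $\sum_yC(o,y)<\infty$.

Finally, Lemma~\ref{lem:moments}\ref{it:two} for $X$ gives
\begin{equation}\label{eq:size}
  \int_{\cS_o}|B|\,d\nu=\sum_y\nu(o,y\in B)\leq p^{-2}\sum_yC(o,y)<\infty .
\end{equation}
So $\nu$-almost every set containing $o$ is finite. Thus $X(o)=\Xf(o)$ almost surely, and $p=1-p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Let $t\coloneqq\rho(x,y\in B)$. By \eqref{eq:void}, $\bP(Z(x)=Z(y)=0)=q^2e^t$, so that $C(x,y)=q^2(e^t-1)$. Part~\ref{it:two} follows, since $t\leq e^t-1\leq te^t$ and $q^2e^t\leq1$.

For part~\ref{it:three}, let $u,v,w\geq0$ be the numbers $C(x,y),C(x,z),C(y,z)$ divided by $q^2$, and let $T\coloneqq\rho(x,y,z\in B)$. We have just seen that $e^t=1+u$, and likewise for the other two pairs. We compute $\bP(Z(x)=Z(y)=Z(z)=0)$ in two ways: by \eqref{eq:void} and inclusion--exclusion, and by expanding the product of the three indicators $1-Z=q-\bar Z$. This gives
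\[
  q^3(1+u)(1+v)(1+w)e^{-T}=q^3(1+u+v+w)-\bE[\bar Z(x)\bar Z(y)\bar Z(z)].
\]
If the last expectation is at most zero, then
\[
  1+T\leq e^T\leq\frac{(1+u)(1+v)(1+w)}{1+u+v+w}
  =1+\frac{uv+uw+vw+uvw}{1+u+v+w}\leq1+uv+uw+vw. \qedhere
\]
\end{proof}

\begin{remark}
The bound on $\chi_n$ is the classical second moment method, in the form familiar from the Borel--Cantelli lemma of Kochen and Stone~\cite{KS}: if the covariances were not summable, \eqref{eq:first} and \eqref{eq:second} would force $\pi$ to charge infinite sets.
\end{remark}

\subsection{Consequences for the Ising model}

Let $\mu_{n,\beta}^-$ be the Ising measure on $\Lambda_n$ with minus boundary condition. We use the following basic facts, for which see \cite[Chapters 3 and 6]{FV}.
\begin{enumerate}[label=(I\arabic*)]
  \item\label{I1} Under any Gibbs measure, and given the spins at all other sites, a spin is $0$ with probability at least $\varepsilon\coloneqq(1+e^{4d\beta})^{-1}$. For $\ell>n$, given that all spins in $\Lambda_\ell\setminus\Lambda_n$ are $0$, the law in $\Lambda_n$ is $\mu_{n,\beta}^-$.
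  \item\label{I2} The measures $\mu_\beta^\pm$ and their mixtures are translation invariant Gibbs measures. The map $X\mapsto1-X$ exchanges $\mu_\beta^+$ and $\mu_\beta^-$, and $\mu_{n,\beta}^-\to\mu_\beta^-$ weakly.
  \item\label{I3} If $\beta>\beta_c$, then $\mu_\beta^+(X(o)=0)<1/2$.
\end{enumerate}

The next lemma is the observation from \cite[Section 2.2]{BF} mentioned in the introduction. We include its proof.

\begin{lemma}\label{lem:minus}
If the law of $X=X^\nu$ is a Gibbs measure at inverse temperature $\beta$, then $\Xf\sim\mu_\beta^-$.
\end{lemma}

\begin{proof}
By \ref{I1} and \eqref{eq:void}, $\nu(\cS_A^\cup)<\infty$ for every finite $A$. Moreover, for $A\subseteq\Lambda_n$ and $\ell>n$,
\begin{align*}
  \mu_{n,\beta}^-\bigl(X(A)\equiv0\bigr)
  &=\bP\bigl(X(A)\equiv0\mid X(\Lambda_\ell\setminus\Lambda_n)\equiv0\bigr)\\
  &=\exp\bigl(-\nu(B\cap A\neq\emptyset,\ B\cap(\Lambda_\ell\setminus\Lambda_n)=\emptyset)\bigr).
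\end{align*}
As $\ell\to\infty$, the second condition on $B$ decreases to $B\subseteq\Lambda_n$. As $n\to\infty$, this in turn increases to $|B|<\infty$. Hence $\mu_\beta^-(X(A)\equiv0)=\bP(\Xf(A)\equiv0)$ for all finite $A$, and these probabilities determine the law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
Suppose that $X=X^\nu\sim\mu_\beta^+$. By Lemma~\ref{lem:minus} and \ref{I2}, $\Xf$ has the law of $1-X$. By \ref{I1}, $p>0$. Theorem~\ref{thm:flip} now gives $p=1/2$, contrary to \ref{I3}.
\end{proof}

We end the section with three remarks, none of which is used later.

\begin{remark}
The critical state is not Poisson representable either. Otherwise, Lemma~\ref{lem:minus} and Theorem~\ref{thm:flip} would show that the spins $\sigma=2X-1$ have mean zero and summable covariances under $\mu_{\beta_c}^+$. However, $\sum_y\mu_{\beta_c}^+(\sigma_o\sigma_y)=\infty$; see \cite{Simon} and \cite[Section 2.2]{DCT}.
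\end{remark}

\begin{remark}
For $\beta>\beta_c$, the covariances of $\mu_\beta^+$ are in fact summable, by a deep theorem of Duminil-Copin, Goswami and Raoufi~\cite{DGR}. Granting that theorem, Lemma~\ref{lem:minus} and \eqref{eq:size} already imply Theorem~\ref{thm:plus}. Lemma~\ref{lem:moments}\ref{it:three} is what allows us to do without it.
\end{remark}

\begin{remark}
With balls in place of boxes, the proof of Theorem~\ref{thm:plus} applies to any connected, locally finite, vertex-transitive graph on which $\mu_\beta^+\neq\mu_\beta^-$. It does not decide whether $\mu_\beta^-$ is Poisson representable for $\beta>\beta_c$.
\end{remark}

\section{Proof of Theorem~\ref{thm:mix}}\label{sec:mix}

As in \cite[Theorem 5.1]{FGS} and \cite[Section 3]{BF}, the contradiction comes from the fact that many sets of positive density together leave too few zeros. Lemma~\ref{lem:minus} lets us identify these sets at once.

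\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Suppose that $X=X^\nu\sim\alpha\mu_\beta^++(1-\alpha)\mu_\beta^-$, and let $\nu^{(=\infty)}$ be the restriction of $\nu$ to infinite sets. By Lemma~\ref{lem:minus} and \eqref{eq:void}, for finite $A$,
\[
  \exp\bigl(-\nu^{(=\infty)}(\cS_A^\cup)\bigr)
  =\frac{\bP(X(A)\equiv0)}{\mu_\beta^-(X(A)\equiv0)}\geq1-\alpha .
\]
Letting $A\uparrow\bZ^d$, we see that the total mass $M$ of $\nu^{(=\infty)}$ is finite. Taking $A=\{x\}$, we see from \ref{I2}, \ref{I3} and $\alpha>0$ that $b\coloneqq\nu^{(=\infty)}(\cS_x)$ is positive and does not depend on $x$.

The number $K$ of infinite sets in the Poisson process is thus Poisson with mean $M\in(0,\infty)$. Given $K=k$, these sets are independent, and each contains $x$ with probability $b/M$. Hence
\[
  \bP\bigl(X(x)=0\mid K=k\bigr)\leq(1-b/M)^k,\qquad x\in\bZ^d,\ k\geq1.
\]
On the other hand, by \ref{I1}, the field $1-X$ stochastically dominates an i.i.d.\ field of density $\varepsilon$, so
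\[
  \liminf_{n\to\infty}|\Lambda_n|^{-1}\sum_{x\in\Lambda_n}\bigl(1-X(x)\bigr)\geq\varepsilon\quad\text{almost surely.}
\]
Since $\bP(K=k)>0$, this remains true given $K=k$. Fatou's lemma then gives $\varepsilon\leq(1-b/M)^k$ for every $k\geq1$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:cp}}\label{sec:cp}

In the contact process, a $1$ turns into a $0$ at rate one, and a $0$ turns into a $1$ at rate $\lambda$ times the number of its neighbours in state $1$. The measure $\mu_\lambda$ is stationary and translation invariant. We use two standard facts from \cite[Part I]{Liggett}, both of which are also inputs to the proof in \cite{BF}.
\begin{enumerate}[label=(C\arabic*)]
  \item\label{C1} If $\lambda\leq\lambda_c$, then $\mu_\lambda$ is the point mass at the zero configuration \cite[Theorem 2.25]{Liggett}.
  \item\label{C2} If $\lambda>\lambda_c$, there is a $c>0$ with $\mu_\lambda(X(A)\equiv0)\leq e^{-c|A|}$ for all finite $A$ \cite[(1.8) and Theorem 2.30(b)]{Liggett}.
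\end{enumerate}
Poisson representability makes empty boxes far more likely than \ref{C2} allows.

\begin{theorem}\label{thm:box}
Let $X\in\cR(\bZ^d)$ be translation invariant, and suppose that its law is stationary for the contact process. Then $|\Lambda_n|^{-1}\log\bP(X(\Lambda_n)\equiv0)\to0$ as $n\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cp}]
For $\lambda\leq\lambda_c$, the measure $\nu=0$ represents $\mu_\lambda$ by \ref{C1}. For $\lambda>\lambda_c$, Theorem~\ref{thm:box} and \ref{C2} show that no representation exists.
\end{proof}

The proof of Theorem~\ref{thm:box} starts from the balance equation \eqref{eq:balance} below. Liggett and Steif~\cite[Proposition 2.1]{LS} applied this equation to intervals, and \cite[Section 4.1]{BF} applies it to boxes. We apply it to a random subset of a box.

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Let $X=X^\nu$, and let $A$ be finite. By stationarity, the event $\{X(A)\equiv0\}$ is entered and left at the same rate; that is, the generator applied to its indicator has mean zero. This reads
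\begin{equation}\label{eq:balance}
  \sum_{x\in A}\bP\bigl(X(x)=1,\,X(A\setminus\{x\})\equiv0\bigr)
  =\lambda\sum_{x\in A}\sum_{y\sim x}\bP\bigl(X(y)=1,\,X(A)\equiv0\bigr).
\end{equation}
The case $A=\{o\}$ shows that $\bP(X(o)=0)>0$. Hence $a\coloneqq\nu(\cS_x)$, which does not depend on $x$, is finite.

Divide \eqref{eq:balance} by $\bP(X(A)\equiv0)\geq e^{-a|A|}$. By \eqref{eq:void}, the terms on the left and on the right become, respectively,
\begin{align*}
  e^{\nu(B\cap A=\{x\})}-1&\geq\nu(B\cap A=\{x\}),\\
  1-e^{-\nu(y\in B,\,B\cap A=\emptyset)}&\leq\nu(y\in B,\,B\cap A=\emptyset).
\end{align*}
Now let $A\subseteq\Lambda_n$ and write $N=N(B)\coloneqq|B\cap\Lambda_n|$. Each $y$ in \eqref{eq:balance} lies in $\Lambda_{n+1}$ and occurs at most $2d$ times. Treating $y\in\Lambda_n$ and $y\notin\Lambda_n$ separately, we obtain
\begin{equation}\label{eq:linear}
  \nu\bigl(|B\cap A|=1\bigr)\leq2d\lambda\int_{\{B\cap A=\emptyset\}}N\,d\nu+r_n,
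  \qquad r_n\coloneqq2d\lambda a\,|\Lambda_{n+1}\setminus\Lambda_n|.
\end{equation}

Choose $A$ at random by deleting each site of $\Lambda_n$ independently with probability $\theta\coloneqq1/(2d\lambda+2)$. A given set $B$ misses $A$ with probability $\theta^N$, and it meets $A$ in exactly one site with probability $N(1-\theta)\theta^{N-1}=(2d\lambda+1)N\theta^N$. Put $I\coloneqq\int N\theta^N\,d\nu$, which is finite because $\int N\,d\nu=a|\Lambda_n|$. Averaging \eqref{eq:linear} over $A$ gives $(2d\lambda+1)I\leq2d\lambda I+r_n$, that is, $I\leq r_n$. For every $k\geq1$, it follows that
\[
  -\log\bP\bigl(X(\Lambda_n)\equiv0\bigr)=\nu(1\leq N\leq k)+\nu(N>k)
  \leq\theta^{-k}r_n+\frac{a|\Lambda_n|}{k}.
\]
Since $r_n/|\Lambda_n|\to0$, the theorem follows on dividing by $|\Lambda_n|$ and letting first $n$ and then $k$ tend to infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
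S.~A. Bethuelsen and D.~Conache.
One-sided continuity properties for the Schonmann projection.
\emph{J. Stat. Phys.} 172 (2018), 1147--1163.

\bibitem{BF}
S.~A. Bethuelsen and M.~P. Forsstr\"om.
Mixing for Poisson representable processes and consequences for the Ising model and the contact process.
\emph{Stochastic Process. Appl.} 192 (2026), 104831. Numbering as in arXiv:2501.14445.

\bibitem{DGR}
H.~Duminil-Copin, S.~Goswami and A.~Raoufi.
Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature.
\emph{Comm. Math. Phys.} 374 (2020), 891--921.

\bibitem{DCT}
H.~Duminil-Copin and V.~Tassion.
A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model.
\emph{Comm. Math. Phys.} 343 (2016), 725--745. Corrected version: arXiv:1502.03050.

\bibitem{F}
M.~P. Forsstr\"om.
Poisson representations for tree-indexed Markov chains.
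arXiv:2501.14428.

\bibitem{FGS}
M.~P. Forsstr\"om, N.~Gantert and J.~E. Steif.
Poisson representable processes.
\emph{Probab. Theory Related Fields} (2025). Numbering as in arXiv:2401.13412.

\bibitem{FV}
S.~Friedli and Y.~Velenik.
\emph{Statistical Mechanics of Lattice Systems: A Concrete Mathematical Introduction}.
Cambridge University Press, 2017.

\bibitem{KS}
S.~Kochen and C.~Stone.
A note on the Borel--Cantelli lemma.
\emph{Illinois J. Math.} 8 (1964), 248--251.

\bibitem{Liggett}
T.~M. Liggett.
\emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}.
Springer, 1999.

\bibitem{LS}
T.~M. Liggett and J.~E. Steif.
Stochastic domination: the contact process, Ising models and FKG measures.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 223--243.

\bibitem{Schonmann}
R.~H. Schonmann.
Projections of Gibbs measures may be non-Gibbsian.
\emph{Comm. Math. Phys.} 124 (1989), 1--7.

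\bibitem{Simon}
B.~Simon.
Correlation inequalities and the decay of correlations in ferromagnets.
\emph{Comm. Math. Phys.} 77 (1980), 111--126.

\bibitem{Spinka}
Y.~Spinka.
Finitary codings and stochastic domination for Poisson representable processes.
arXiv:2506.04797.

\end{thebibliography}

\end{document}
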